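\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ih}[2]{I\!H^{#1}(#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[The $Z$-polynomial and complete toric varieties]{The $Z$-polynomial of a polytope and the intersection cohomology of complete toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F43, 14M25, 52B05}

\begin{abstract}
Let $Z_P$ be the $Z$-polynomial of a convex polytope $P$. We prove that if $P$ is rational then $Z_P$ is the intersection cohomology Poincar\'e polynomial of a complete toric variety, which answers a question of Ferroni and Riccardi. The variety need not be projective. As a partial substitute for the hard Lefschetz theorem we write $Z_P$, for arbitrary $P$, as a sum of iterated integrals with non-negative weights. It follows that $Z_P$ has no zero of modulus one other than $-1$, and that it satisfies a sharp form of the Lefschetz inequality in the middle degree.
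\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a convex polytope of dimension $n-1$. Each interval in its face lattice has a toric $g$-polynomial \cite{s1}, and for rational $P$ these record the local intersection cohomology of the affine toric variety defined by the cone on $P$. Stanley \cite{s2} placed them in a general theory which also contains the Kazhdan--Lusztig polynomials. Within that theory Proudfoot \cite{pr} defined a global invariant, the $Z$-polynomial. For an interval in a Weyl group it is the intersection cohomology Poincar\'e polynomial of a Richardson variety, and for a hyperplane arrangement it is that of the Schubert variety of the arrangement. He asked for an interpretation of the polynomial
$$
Z_P(t)=Z_0+Z_1t+\cdots+Z_nt^n
$$
which the same definition attaches to $P$.

The closest earlier work is that of Ferroni and Riccardi \cite{fr}, who showed that $Z_P$ is the toric $h$-polynomial of the poset of intervals of the face lattice. When $P$ satisfies a metric condition, which they call admissibility, a theorem of Broadie \cite{bro} realises this poset as the face lattice of a polytope, the antiprism of $P$. The $Z_j$ are then the intersection Betti numbers of the antiprism, a version of which had been conjectured by Karu. However, Dobbins \cite{do} constructed a polytope with no antiprism. Ferroni and Riccardi therefore asked, in \cite[\S 5]{fr}, whether the $Z$-polynomial of a rational polytope is always the intersection cohomology Poincar\'e polynomial of a compact toric variety, not necessarily a projective one.

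We show that it is. The construction is short. The cones of the fan are sums of a face and a normal cone of the cone on $P$, and they fill space by Moreau's decomposition \cite{mo}. This subdivision is classical in convexity, where it underlies McMullen's angle sum relations \cite{mc}. We also determine exactly when the resulting variety is projective.

Without projectivity the hard Lefschetz theorem says nothing about the numbers $Z_j$, and the rest of the paper recovers some of what is lost. For every polytope, rational or not, we prove that
\begin{equation}
\label{expansion}
Z_P(t)=\sum_{0\le k<n/2}c_k\,(-1)^k(1-t)^{2k}(1+t)^{n-2k}\qquad\text{with all } c_k\ge 0.
\end{equation}
The idea is to read an identity of Kalai's as a linear differential equation in the incidence algebra, and to recognise $Z_P$ as a matrix entry of its solution. From (\ref{expansion}) we deduce that $-1$ is the only zero of $Z_P$ on the unit circle, and that for $n\geq 2$ and $m=\lfloor n/2\rfloor$
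$$
Z_m\ \ge\ \frac{n-m+1}{m}\,Z_{m-1},
$$
with equality only for simplices. This is stronger than what hard Lefschetz would give in that degree. We do not prove the Lefschetz inequalities in the other degrees, that is, we do not prove that $Z_P$ is unimodal.

In \S\ref{background} we fix notation and state the two known theorems on which we rely. The variety is constructed in \S\ref{variety}, and (\ref{expansion}) and its consequences are proved in \S\ref{integrals}.

\tableofcontents

\section{Toric $g$-polynomials}
\label{background}

The material in this section is standard, and fuller accounts are in \cite{s2} and \cite{pr}. We place $P$ in $\rr^{n-1}\times\{1\}$ and write $C\subset\rr^n$ for the cone which it spans. The faces of $C$ form a lattice $L$ with least element $0$ and greatest element $C$. For faces $\sigma\le\tau$ we put $\rho(\sigma,\tau)=\dim\tau-\dim\sigma$ and call this the rank of the interval $[\sigma,\tau]$. An interval of rank $a$ is the face lattice of a polytope of dimension $a-1$.

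The incidence algebra of $L$ consists of the families $\alpha=(\alpha_{\sigma\tau})_{\sigma\le\tau}$ of real polynomials in one variable, with product
$$
(\alpha\beta)_{\sigma\tau}=\sum_{\sigma\le\eta\le\tau}\alpha_{\sigma\eta}\beta_{\eta\tau}.
$$
We denote its identity by $\delta$. Set
$$
\tilde\alpha_{\sigma\tau}=(-1)^{\rho(\sigma,\tau)}\alpha_{\sigma\tau}
\qquad\text{and}\qquad
\bar\alpha_{\sigma\tau}(t)=t^{\rho(\sigma,\tau)}\alpha_{\sigma\tau}(t^{-1}),
$$
the second being defined when $\deg\alpha_{\sigma\tau}\le\rho(\sigma,\tau)$ for all $\sigma\le\tau$. These two involutions commute and respect products. Let $\kappa_{\sigma\tau}=(t-1)^{\rho(\sigma,\tau)}$. Euler's relation says that $\tilde\kappa\kappa=\delta$.

There are unique elements $g$ and $f$ which have diagonal entries $1$, have entries of degree less than $\rho(\sigma,\tau)/2$ for $\sigma<\tau$, and satisfy
\begin{equation}
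\label{recursion}
\bar g=g\kappa,\qquad \bar f=\kappa f,
\end{equation}
see \cite[Thm. 2.2]{pr}. The entry $g_{\sigma\tau}$ depends only on the poset $[\sigma,\tau]$ and is its \emph{toric $g$-polynomial}, whilst $f_{\sigma\tau}$ is the toric $g$-polynomial of the opposite poset. A simplex has $g$-polynomial $1$ and a polygon with $p$ vertices has $g$-polynomial $1+(p-3)t$. By uniqueness the $g$-polynomial of a product of two face lattices is the product of their $g$-polynomials. The \emph{$Z$-polynomial} $Z_P$ is the entry $Z_{0C}$ of
\begin{equation}
\label{defn of Z}
Z=g\kappa f=\bar gf=g\bar f.
\end{equation}
Since $\bar Z=Z$ we have $Z_j=Z_{n-j}$.

We will need Stanley's inversion formula \cite{s2}
\begin{equation}
\label{inversion}
\tilde gf=\delta.
\end{equation}
To prove it, note that the bar involution sends $\tilde gf$ to $\tilde g\tilde\kappa\kappa f=\tilde gf$. The off-diagonal entries of $\tilde gf$ have degree less than half the rank, so they can be fixed by this involution only if they vanish.

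The following two theorems are the only deep results used in the paper. In the first, $g_\gamma$ is the toric $g$-polynomial of the face lattice of a cone $\gamma$, and intersection cohomology has middle perversity and coefficients in $\qq$. Projectivity is not assumed.

\begin{theorem}[{\cite{dl,fi}, see also \cite{bbfk}}]
\label{betti}
Let $X$ be the toric variety of a complete rational fan $\Sigma$ in $\rr^n$. Then $\ih{*}{X}$ vanishes in odd degrees and
$$
\sum_j\dim\ih{2j}{X}\,t^j=\sum_{\gamma\in\Sigma}g_\gamma(t)\,(t-1)^{n-\dim\gamma}.
$$
\end{theorem}

\begin{theorem}[\cite{ka}]
\label{karu}
The toric $g$-polynomial of any convex polytope has non-negative coefficients.
\end{theorem}

\section{Constructing a complete toric variety}
\label{variety}

Give $\rr^n$ its standard inner product and its standard lattice $\zz^n$. The polar of $C$ is
$$
C^\circ=\{y\in\rr^n \mid \ip{x}{y}\le0\text{ for all }x\in C\}.
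$$
Like $C$ it is $n$-dimensional and contains no line. The normal cone of a face $\tau$ of $C$ is $N_\tau=C^\circ\cap\tau^\perp$. The map $\tau\mapsto N_\tau$ is an order-reversing bijection from the faces of $C$ to those of $C^\circ$, and $\dim N_\tau=n-\dim\tau$. If $y$ is in the relative interior of $N_\tau$ then $C\cap y^\perp=\tau$.

\begin{definition}
The \emph{Moreau fan} of $P$ is the collection of cones
$$
\Sigma_P=\{\sigma+N_\tau \mid \sigma\le\tau\text{ in }L\}.
$$
\end{definition}

\begin{proposition}
\label{fan}
$\Sigma_P$ is a complete fan of strongly convex cones, and it is rational if $P$ is. Distinct pairs $\sigma\le\tau$ give distinct cones. The cone $\sigma+N_\tau$ has codimension $\rho(\sigma,\tau)$ and face lattice $[0,\sigma]\times[\tau,C]^{\mathrm{op}}$.
\end{proposition}

\begin{proof}
When $\sigma\le\tau$ the cones $\sigma$ and $N_\tau$ lie in orthogonal subspaces, so that $\sigma+N_\tau$ is linearly isomorphic to $\sigma\times N_\tau$. It is therefore strongly convex of codimension $\rho(\sigma,\tau)$. Its faces are the cones $\sigma'+N_{\tau'}$ with $\sigma'\le\sigma$ and $\tau\le\tau'$, all of which belong to $\Sigma_P$. If $P$ is rational then so are $C$, $C^\circ$ and all these cones.

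Next we recall why each $z\in\rr^n$ has a unique expression
\begin{equation}
\label{moreau}
z=x+y,\qquad x\in C,\quad y\in C^\circ,\quad\ip{x}{y}=0.
\end{equation}
Let $x$ be the point of $C$ nearest to $z$ and put $y=z-x$. Then $\ip{x'-x}{y}\le0$ for all $x'\in C$. Taking $x'=0$ and $x'=2x$ gives $\ip{x}{y}=0$, and hence $y\in C^\circ$. If $z=x'+y'$ is a second such expression then
$$
|x-x'|^2=\ip{x-x'}{y'-y}=\ip{x}{y'}+\ip{x'}{y}\le0,
$$
so the two agree.

Suppose $x$ and $y$ lie in the relative interiors of $\sigma$ and $N_\tau$. Then $\ip{x}{y}=0$ if and only if $x\in\tau$, that is, if and only if $\sigma\le\tau$. So (\ref{moreau}) says that every $z$ is in the relative interior of $\sigma+N_\tau$ for exactly one pair $\sigma\le\tau$. In particular the cones are distinct and cover $\rr^n$.

Finally let $\gamma$ and $\gamma'$ be two of the cones and choose $z$ in the relative interior of $\gamma\cap\gamma'$. The smallest face of $\gamma$ containing $z$ and the smallest face of $\gamma'$ containing $z$ are members of $\Sigma_P$ with $z$ in their relative interiors. They are therefore equal. This common face contains the convex set $\gamma\cap\gamma'$, since it contains a relatively interior point of it, and so equals $\gamma\cap\gamma'$.
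\end{proof}

For rational $P$ we write $X_P$ for the complex toric variety of $\Sigma_P$. It is normal, of dimension $n$, and compact.

\begin{theorem}
\label{realisation}
For every rational polytope $P$ the groups $\ih{*}{X_P}$ vanish in odd degrees and
$$
\sum_j\dim\ih{2j}{X_P}\,t^j=Z_P(t).
$$
\end{theorem}

\begin{proof}
By proposition \ref{fan} the cone $\sigma+N_\tau$ has $g$-polynomial $g_{0\sigma}f_{\tau C}$. Theorem \ref{betti} now identifies the left hand side with
$$
\sum_{\sigma\le\tau}g_{0\sigma}\,(t-1)^{\rho(\sigma,\tau)}f_{\tau C}=(g\kappa f)_{0C},
$$
which is $Z_P$ by (\ref{defn of Z}).
\end{proof}

\begin{remark}
The poset of cones of $\Sigma_P$ is the poset of non-empty intervals of $L$ under reverse inclusion, and the last computation is the one by which Ferroni and Riccardi prove \cite[Thm. 1.2]{fr}. What we have added is that this poset always comes from a complete fan, even when it does not come from a polytope.
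\end{remark}

Let $\pi_\tau$ denote orthogonal projection onto the linear span of $\tau$.

\begin{proposition}
\label{projective}
$X_P$ is projective if and only if there is a vector $v\in\rr^n$ such that $\pi_\tau v$ lies in the relative interior of $\tau$ for every face $\tau$ of $C$.
\end{proposition}

\begin{proof}
A complete toric variety is projective exactly when there is a function, linear on each cone of the fan, which is strictly convex across each wall \cite[\S 6.1]{cls}. We may allow real slopes because the fan is rational and the inequalities are strict.

Let $\psi$ be linear on each cone of $\Sigma_P$. Both $C$ and $C^\circ$ belong to $\Sigma_P$, so after subtracting a linear function we may assume that $\psi=0$ on $C^\circ$ and $\psi=\ip{v}{-}$ on $C$ for some $v$. Then $\psi(z)=\ip{v}{x}$ in the notation of (\ref{moreau}). Conversely, for any $v$ this formula defines a function which equals $\ip{\pi_\tau v}{-}$ on the maximal cone $\tau+N_\tau$.

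The walls are the cones $\sigma+N_\tau$ with $\sigma$ a facet of $\tau$, and such a wall separates $\sigma+N_\sigma$ from $\tau+N_\tau$. Let $\nu$ be the inward unit normal to $\sigma$ in the span of $\tau$. Then $\nu$ is orthogonal to the wall, $\ip{\nu}{-}\ge0$ on $\tau+N_\tau$, and
$$
\pi_\tau v-\pi_\sigma v=\ip{v}{\nu}\,\nu .
$$
So $\psi$ is strictly convex across this wall if and only if $\ip{\pi_\tau v}{\nu}=\ip{v}{\nu}>0$. This holds for all facets $\sigma$ of $\tau$ precisely when $\pi_\tau v$ is in the relative interior of $\tau$.
\end{proof}

\begin{example}
\begin{enumerate}
\item A polytope $P\subset\rr^{n-1}$ is admissible in the sense of \cite{fr} if, for each non-empty face $F$, the point $p_F$ of the affine hull of $F$ nearest the origin lies in the relative interior of $F$. If $\tau$ is the cone on $F$ and $e_n$ is the last basis vector then $\pi_\tau e_n$ is a positive multiple of $(p_F,1)$. So admissibility is the condition of proposition \ref{projective} with $v=e_n$.
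\item Let $P$ be the parallelogram with vertices $\pm(1,1)$ and $\pm(2,1)$. The vectors $v$ satisfying the condition form a convex subset of the interior of $C$, which is invariant under the half turn about $e_3$. If it were non-empty it would contain a positive multiple of $e_3$, and $P$ would be admissible. But for the edge $F$ from $(1,1)$ to $(2,1)$ we have $p_F=(0,1)\notin F$. Hence $X_P$ is a complete threefold which is not projective.
\end{enumerate}
In the second example the failure is due to the position of $P$. That is not always so. A strictly convex function on $\Sigma_P$ would exhibit the poset of intervals of $L$ as the face lattice of a polytope, and for the combinatorial type constructed in \cite{do} there is no such polytope.
\end{example}

\section{Iterated integrals}
\label{integrals}

In this section $P$ need not be rational. We will express $Z_P$ in terms of the highest possible coefficients of the $g$-polynomials of intervals of odd rank.

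\begin{definition}
If $\rho(\sigma,\tau)=2i+1$ let $\mu(\sigma,\tau)$ be $i+1$ times the coefficient of $t^i$ in $g_{\sigma\tau}$. An \emph{odd chain} is a chain of faces
$$
\mathbf{s}:\quad 0=\sigma_0<\sigma_1<\cdots<\sigma_r=C
$$
in which every rank $\rho(\sigma_{j-1},\sigma_j)=2i_j+1$ is odd. Its \emph{weight} is $\mu(\mathbf{s})=\prod_{j=1}^r\mu(\sigma_{j-1},\sigma_j)$.
\end{definition}

All weights are non-negative by theorem \ref{karu}, and maximal chains have weight $1$.

It is convenient to change variable. Given an interval of rank $a$ with $g_{\sigma\tau}=\sum_ig_it^i$ we put
$$
G_{\sigma\tau}(u)=2^{-a}\sum_ig_i\,(u-1)^i(u+1)^{a-i}.
$$
If $0<t<1$ and $u=(1+t)/(1-t)$ then $(u+1)/2=1/(1-t)$ and $(u-1)/2=t/(1-t)$, so that
$$
G_{\sigma\tau}(u)=\frac{g_{\sigma\tau}(t)}{(1-t)^a}
\qquad\text{and}\qquad
G_{\sigma\tau}(-u)=\frac{(-1)^a\,\bar g_{\sigma\tau}(t)}{(1-t)^a}.
$$
Dividing each entry by $(1-t)^{\rho(\sigma,\tau)}$ respects products. The first equation of (\ref{recursion}) thus becomes the polynomial identity
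\begin{equation}
\label{reflection}
\tilde G(-u)=G(u)K,
\end{equation}
where $K_{\sigma\tau}=(-1)^{\rho(\sigma,\tau)}$ is invertible and independent of $u$. By (\ref{inversion}) the element $\bar f$ is inverse to $\tilde{\bar g}$, so $Z=g\bar f$ becomes
\begin{equation}
\label{transport}
Z_P(t)=(1-t)^n\,\bigl(G(u)\,G(-u)^{-1}\bigr)_{0C}.
\end{equation}

The next proposition is a reformulation of an identity of Kalai's, recorded in \cite{bra}, which expresses a combination of two consecutive $g$-numbers as a sum over the faces of even dimension. We include a proof.

\begin{proposition}
\label{ode}
We have $G'(u)=\Omega(u)G(u)$, where
$$
\Omega_{\sigma\tau}(u)=
\begin{cases}
2^{-(2i+1)}\,\mu(\sigma,\tau)\,(u^2-1)^i&\text{if }\rho(\sigma,\tau)=2i+1,\\
0&\text{if }\rho(\sigma,\tau)\text{ is even.}
\end{cases}
$$
\end{proposition}

\begin{proof}
The diagonal entries of $G$ are $1$, so $G^{-1}=\sum_{r=0}^n(\delta-G)^r$ has polynomial entries. Define $\Omega=G'G^{-1}$. Its diagonal entries vanish. Differentiating (\ref{reflection}) gives $-\tilde G'(-u)=G'(u)K$, and hence
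\begin{equation}
\label{parity}
\Omega(u)=-\tilde\Omega(-u).
\end{equation}

Consider an interval of rank $a>0$. The polynomial $G_{\sigma\tau}$ has degree at most $a$. Since $\deg g_{\sigma\tau}\le(a-1)/2$, it vanishes at $u=-1$ to order at least $(a+1)/2$. The formula for $G^{-1}$ shows that $(G^{-1})_{\sigma\tau}$ has the same two properties. Now
$$
\Omega_{\sigma\tau}=G'_{\sigma\tau}+\sum_{\sigma<\eta<\tau}G'_{\sigma\eta}\,(G^{-1})_{\eta\tau}
$$
has degree at most $a-1$. At $u=-1$ the first term vanishes to order at least $(a-1)/2$, and each term of the sum to order at least $a/2$. By (\ref{parity}) the orders of vanishing of $\Omega_{\sigma\tau}$ at $u=1$ and $u=-1$ are equal.

If $a$ is even it follows that $\Omega_{\sigma\tau}$ is divisible by $(u^2-1)^{a/2}$, and so it is zero. If $a=2i+1$ it follows that $\Omega_{\sigma\tau}$ is a constant multiple of $(u^2-1)^i$. To find the constant we work modulo $(u+1)^{i+1}$, where
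$$
\Omega_{\sigma\tau}\equiv G'_{\sigma\tau}\equiv2^{-a}(i+1)\,g_i\,(u-1)^i(u+1)^i .
$$
Since $(i+1)g_i=\mu(\sigma,\tau)$ this completes the proof.
\end{proof}

Write $\Delta_r$ for the simplex $\{1\ge w_1\ge\cdots\ge w_r\ge-1\}$ in $\rr^r$.

\begin{proposition}
\label{formula}
For every polytope $P$
$$
Z_P(t)=2^{-n}\sum_{\mathbf{s}}\mu(\mathbf{s})\,(1+t)^r\int_{\Delta_r}\prod_{j=1}^r\bigl((1+t)^2w_j^2-(1-t)^2\bigr)^{i_j}\,dw_1\cdots dw_r ,
$$
where the sum is over all odd chains.
\end{proposition}

\begin{proof}
Both sides are polynomials, so we may fix $0<t<1$ and put $u=(1+t)/(1-t)$. By proposition \ref{ode} the function $T(v)=G(v)G(-u)^{-1}$ satisfies
$$
T(v)=\delta+\int_{-u}^v\Omega(v_1)T(v_1)\,dv_1 .
$$
We substitute this equation into itself repeatedly. The process stops because $\Omega$ has zero diagonal, so that any product of more than $n$ of its values vanishes. Hence
$$
T(u)=\delta+\sum_{r=1}^n\ \int_{u\ge v_1\ge\cdots\ge v_r\ge-u}\Omega(v_1)\cdots\Omega(v_r)\,dv_1\cdots dv_r .
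$$
Only odd chains contribute to the entry indexed by $0$ and $C$. Putting $v_j=uw_j$ we find that
$$
T(u)_{0C}=2^{-n}\sum_{\mathbf{s}}\mu(\mathbf{s})\,u^r\int_{\Delta_r}\prod_{j=1}^r(u^2w_j^2-1)^{i_j}\,dw_1\cdots dw_r .
$$
By (\ref{transport}) we obtain $Z_P(t)$ on multiplying by $(1-t)^n$. The result follows because $n=r+2\sum_ji_j$ and $(1-t)u=1+t$.
\end{proof}

\begin{example}
Let $P$ be a polygon with $p$ vertices, so that $n=3$. The odd chains are the $2p$ maximal chains and the chain $0<C$, which has weight $2(p-3)$. As $\Delta_3$ has volume $4/3$ the formula reads
\begin{align*}
Z_P(t)&=\frac p3(1+t)^3+\frac{p-3}4(1+t)\Bigl(\frac23(1+t)^2-2(1-t)^2\Bigr)\\
&=1+(2p-3)t+(2p-3)t^2+t^3 .
\end{align*}
This is the toric $h$-polynomial of the antiprism on $P$, as it should be.
\end{example}

For $0\le 2k\le N$ we put $E_{N,k}(t)=(-1)^k(1-t)^{2k}(1+t)^{N-2k}$.

\begin{theorem}
\label{main thm}
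For every polytope $P$ of dimension $n-1$ we have
$$
Z_P=\sum_{0\le k<n/2}c_kE_{n,k}
$$
with $c_0>0$ and all $c_k\ge0$. If $P$ is a simplex then $Z_P=(1+t)^n$, and otherwise $c_1>0$.
\end{theorem}

\begin{proof}
Expand the integrand in proposition \ref{formula} in powers of $(1+t)^2$ and $-(1-t)^2$. The coefficients are sums of monomials in the $w_j^2$, and have positive integrals. So an odd chain with $r$ steps contributes $\mu(\mathbf{s})$ times a combination of $E_{n,0},\ldots,E_{n,(n-r)/2}$ with strictly positive coefficients. The weights are non-negative, whence $c_k\ge0$, and the maximal chains make $c_0$ positive. For a simplex only the $n!$ maximal chains have non-zero weight, and $\Delta_n$ has volume $2^n/n!$, so $Z_P=(1+t)^n$.

If $P$ is not a simplex, choose an interval of least rank which is not the face lattice of a simplex. The corresponding polytope has dimension at least two, and its facets and vertex figures are simplices. In dimension three or more a polytope which is both simplicial and simple is a simplex, so ours is a polygon with $p\ge4$ vertices. Take this interval as one step of an odd chain whose other steps all have rank one. The chain has weight $2(p-3)>0$ and $r=n-2$, so $c_1>0$.
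\end{proof}

Suppose $R=\sum_jR_jt^j$ is a real polynomial with $R_j=R_{N-j}$ for all integers $j$. Then $\Phi_R(\theta)=e^{-\sqrt{-1}N\theta/2}R(e^{\sqrt{-1}\theta})$ is a real and even function, and
\begin{equation}
\label{fourier}
R_j=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi_R(\theta)\cos\bigl((N/2-j)\theta\bigr)\,d\theta
\end{equation}
for all integers $j$. For $R=E_{N,k}$ we have
\begin{equation}
\label{circle}
\Phi_R(\theta)=2^N\sin^{2k}(\theta/2)\cos^{N-2k}(\theta/2),
\end{equation}
which is positive when $0<|\theta|<\pi$.

\begin{corollary}
\label{zeros}
$\Phi_{Z_P}(\theta)>0$ for $|\theta|<\pi$. The only zero of $Z_P$ on the unit circle is $-1$.
\end{corollary}

\begin{proof}
Combine theorem \ref{main thm} with (\ref{circle}), noting that the term $k=0$ is also positive at $\theta=0$. Every term vanishes at $t=-1$ because $2k<n$.
\end{proof}

\begin{corollary}
\label{main cor}
Let $P$ be a polytope of dimension $n-1\ge1$ and put $m=\lfloor n/2\rfloor$. The coefficients of $Z_P$, and so for rational $P$ the intersection Betti numbers of $X_P$, have the following properties.
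\begin{enumerate}
\item $mZ_m\ge(n-m+1)Z_{m-1}$, with equality if and only if $P$ is a simplex.
\item If $n$ is even then $Z_m>Z_j$ for every $j\ne m$.
\item $\sum_j(j-n/2)^2Z_j\le\frac n4\sum_jZ_j$, with equality if and only if $P$ is a simplex.
\end{enumerate}
\end{corollary}

\begin{proof}
The number $mZ_m-(n-m+1)Z_{m-1}$ is the coefficient of $t^{m-1}$ in $(1+t)Z_P'-nZ_P$. The operator $R\mapsto(1+t)R'-nR$ kills $E_{n,0}$, and for $k\ge1$ it sends $E_{n,k}$ to
$$
(-1)^{k-1}\,4k\,(1-t)^{2k-1}(1+t)^{n-2k}=4k(1-t)E_{n-2,k-1}.
$$
Write $R=E_{n-2,k-1}$. The coefficient of $t^{m-1}$ in $(1-t)R$ is $R_{m-1}-R_{m-2}$. By (\ref{fourier}) with $N=n-2$, this is the integral of $\Phi_R/2\pi$ against $1-\cos\theta$ if $n$ is even, and against
$$
\cos(\theta/2)-\cos(3\theta/2)=2\sin\theta\sin(\theta/2)
$$
if $n$ is odd. In either case the integrand is positive for $0<|\theta|<\pi$. So $mZ_m-(n-m+1)Z_{m-1}$ is a combination of the $c_k$ with $k\ge1$ in which every coefficient is positive. The first part now follows from theorem \ref{main thm}.

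If $n=2m$ then (\ref{fourier}) gives
$$
Z_m-Z_j=\frac1{2\pi}\int_{-\pi}^\pi\Phi_{Z_P}(\theta)\bigl(1-\cos((m-j)\theta)\bigr)\,d\theta ,
$$
and for $j\ne m$ this is positive by corollary \ref{zeros}.

Finally $\Phi_{Z_P}(\theta)=\sum_jZ_j\cos((j-n/2)\theta)$. We compare its value and second derivative at $\theta=0$ with those given by theorem \ref{main thm} and (\ref{circle}), taking $c_1=0$ if $n=2$. This yields
$$
\sum_jZ_j=2^nc_0
\qquad\text{and}\qquad
\sum_j(j-n/2)^2Z_j=2^n\Bigl(\frac n4\,c_0-\frac12\,c_1\Bigr),
$$
which proves the third part.
\end{proof}

\begin{remark}
Propositions \ref{ode} and \ref{formula} use only Euler's relation, and so hold for every Eulerian poset. The inequalities $c_k\ge0$ need in addition only that the numbers $\mu(\sigma,\tau)$ are non-negative.

Theorem \ref{main thm} cannot by itself yield the remaining inequalities $Z_{j-1}\le Z_j$ for $j<m$. Indeed $16(t^2+t^3)=E_{5,0}+2E_{5,1}+E_{5,2}$, so for large $M$ the polynomial $1+Mt^2+Mt^3+t^5$ is a positive combination of the $E_{5,k}$, and it is not unimodal.
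\end{remark}

\end{document}
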